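# The second-order term in the Ore-type theorem for perfect packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn, Osthus and Treglown determined, up to an error $o(n)$, the degree-sum condition that forces a perfect $H$-packing in an $n$-vertex graph. They asked whether the error can be replaced by a constant. We show that in general it cannot. For every $H$ we determine the order of the error in terms of Turán numbers, and we characterise the graphs for which it is bounded. For the octahedron the threshold is $\frac43n+(\frac{2}{3\sqrt3}+o(1))\sqrt n$. The main step is a structure theorem: above twice the minimum-degree threshold plus a constant, a perfect packing exists as soon as a bounded number of vertices of smallest degree can be covered.

## 1. Introduction

An *$H$-tiling* is a family of vertex-disjoint copies of $H$. It is an *$H$-factor*, or perfect $H$-packing, if it covers every vertex. Throughout, $H$ is a fixed graph with at least one edge, $h=|H|$ and $r=\chi(H)$.

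Let $\sigma_2(G)$ be the minimum of $d(x)+d(y)$ over distinct non-adjacent vertices. For $h\mid n$, let $\delta_{\rm Ore}(H,n)$ be the least integer $k$ such that every $n$-vertex graph with $\sigma_2\ge k$ has an $H$-factor.

### 1.1 Known results

Let $\sigma$ be the smallest size of a colour class in an $r$-colouring of $H$, and put $\chi_{cr}=(r-1)h/(h-\sigma)$. Let ${\rm hcf}_\chi$ be the greatest common divisor of all differences between two class sizes in an $r$-colouring, taken over all such colourings. It is $\infty$ if all these differences vanish. We write ${\rm hcf}(H)=1$ if either

- $r\ge3$ and ${\rm hcf}_\chi=1$, or
- $r=2$, ${\rm hcf}_\chi\le2$, and the orders of the components of $H$ have greatest common divisor $1$.

Put $\chi^*=\chi_{cr}$ if ${\rm hcf}(H)=1$, and $\chi^*=r$ otherwise. The minimum-degree threshold is known up to a constant.

**Theorem A** (Kühn and Osthus [10], improving [9]). *There is $C$ such that every graph of order $n$ with $h\mid n$ and minimum degree at least $(1-1/\chi^*)n+C$ has an $H$-factor.*

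The *colour extension number* $m=CE(H)$ is the least $m\ge0$ such that, for some vertex $x$, some $(r-2)$-colouring of $H[N(x)]$ extends to an $(r+m)$-colouring of $H$. If no neighbourhood is $(r-2)$-colourable, then $m=\infty$. Put
$$\chi'=r-\frac2{m+2}\quad(\chi'=r\text{ if }m=\infty),\qquad \chi_{\rm Ore}=\max\{\chi^*,\chi'\},$$
$$E_H(n)=\delta_{\rm Ore}(H,n)-2\Big(1-\frac1{\chi_{\rm Ore}}\Big)n .$$

**Theorem B** (Kühn, Osthus and Treglown [11, Theorems 2 and 5]).

1. *$-O(1)\le E_H(n)\le o(n)$.*
2. *For fixed $\eta>0$ and large $n$, if $|G|=n$ and $\sigma_2(G)\ge2(1-1/\chi'+\eta)n$, then every vertex of $G$ lies in a copy of $H$.*

They asked whether $E_H(n)=O(1)$ for every $H$. For cliques this follows from the exact theorem of Kierstead and Kostochka [7]; see also [1]. They also conjectured the following statement about almost perfect tilings, which was proved in 2026. It extends a minimum-degree theorem of Shokoufandeh and Zhao [15].

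**Theorem C** (Gao, Guo, Wang and Zhang [5]). *For every graph $T$ with an edge there is $\ell$ such that every $n$-vertex graph with $\sigma_2\ge2(1-1/\chi_{cr}(T))n$ has a $T$-tiling missing at most $\ell$ vertices.*

For perfect tilings by a general graph, Theorem B is the best previous bound known to us.

### 1.2 New results

Suppose that $r\ge3$ and $m\ge1$. Define a *template* $\Gamma$, modelled on the extremal graphs of [11], as follows. All its classes are infinite.

- If $m<\infty$, take independent sets $A_1,\dots,A_{r-2},B_1,\dots,B_{m+1}$.
- If $m=\infty$, take independent sets $A_1,\dots,A_{r-2}$ and a clique $B$.

Join any two different classes completely, and add a vertex $w$ with neighbourhood $A_1\cup\dots\cup A_{r-2}$. By the definition of $m$, no copy of $H$ in $\Gamma$ contains $w$.

Let $\mathcal A$ be the family of graphs $F$, with at most $h$ vertices and none isolated, such that inserting $F$ into $A_1$ creates a copy of $H$ containing $w$. If $m<\infty$, define $\mathcal B$ in the same way using $B_1$. The *rooted families* of $H$ are $\mathcal A$ and, when it is defined, $\mathcal B$. They are rooted analogues of Simonovits' decomposition families (see [4]). Each contains a bipartite graph, because inserting $K_{h,h}$ creates the required copy.

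Define
$$\rho_H(n)=\begin{cases}0&\text{if }r=2\text{ or }\chi'<\chi^*,\\[2pt] \max_{\mathcal F}\ {\rm ex}(n,\mathcal F)/n&\text{otherwise,}\end{cases}$$
where $\mathcal F$ ranges over the rooted families. In the second case $m\ge1$, since $\chi^*>r-1$.

**Theorem 1.** *For every $H$ there are $c,C>0$ such that, for all large $n$ divisible by $h$,*
$$c\,\rho_H(n)-C\ \le\ \delta_{\rm Ore}(H,n)-2\Big(1-\frac1{\chi_{\rm Ore}}\Big)n\ \le\ C\rho_H(n)+C .$$

This answers the question of [11] for every $H$.

**Corollary 2.**

1. *$E_H(n)$ is bounded if and only if $r=2$, or $\chi'<\chi^*$, or every rooted family of $H$ contains a forest. In all other cases $\Omega(n^{1/h})\le E_H(n)\le O(n^{1-1/h})$.*
2. *Let $H=K_{t_1,\dots,t_r}$ with $r\ge3$ and $t_1\le\dots\le t_r$. If $t_1=1$, then $E_H(n)=O(1)$. If $t_1\geq 2$, then $E_H(n)=\Theta({\rm ex}(n,K_{t_1,t_2})/n)$.*
3. *$\delta_{\rm Ore}(K_{2,2,2},n)=\frac43n+\big(\frac2{3\sqrt3}+o(1)\big)\sqrt n$.*

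By part 2, replacing $\rho_H$ by an explicit function for all $H$ would determine the order of ${\rm ex}(n,K_{s,t})$ for all $s,t$.

The upper bound rests on the following theorem. Its hypothesis involves $\chi^*$ rather than $\chi_{\rm Ore}$, so it can apply well below the threshold $\delta_{\rm Ore}(H,n)$.

**Theorem 3.** *For every $H$ there are $K,C$ such that the following holds. Let $G$ have order $n\ge K$, with $h\mid n$ and $\sigma_2(G)\ge2(1-1/\chi^*)n+C$. Then $G$ has an $H$-factor if and only if some $H$-tiling covers the $K$ vertices of smallest degree, with ties broken arbitrarily.*

In particular, the existence of an $H$-factor in such graphs can be decided in polynomial time.

We prove Theorem 3 by combining Theorem C with an absorbing set of *bounded* size. Absorption is due to Rödl, Ruciński and Szemerédi [14]. Our connectors follow Lo and Markström [12], and the divisibility argument is in the spirit of [6, 10]. The appendix gives a short independent proof of the case of Theorem C that we use.

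## 2. Tools

In an $n$-vertex graph write $\bar d(v)=n-d(v)$. Thus $v$ counts as one of its own non-neighbours. Put $\theta(G)=2n-\sigma_2(G)$, the maximum of $\bar d(x)+\bar d(y)$ over distinct non-adjacent vertices. If $\theta(G)\le2D$, then the vertices with $\bar d>D$ form a clique.

We write $K_p(t)$ for the complete $p$-partite graph with classes of size $t$. Cyclically shifting a colouring of $H$ shows that $K_r(h)$ has an $H$-factor. In this section $p,t,\varepsilon$ are fixed and $n$ is large. We use Erdős' theorem in its supersaturated form [2, 3].

> **(E)** A family of at least $\varepsilon n^p$ ordered $p$-tuples of distinct elements of an $n$-set contains $\Omega(n^{pt})$ products $X_1\times\dots\times X_p$ of disjoint $t$-sets.

**Lemma 4.** *Let $L$ be a clique in $G$, and suppose $\bar d(v)\le D$ for all $v\notin L$. Let $W_1\subseteq\dots\subseteq W_p$ satisfy $|W_i|\ge(i-1)D+\varepsilon n$. Then there are $\Omega(n^{pt})$ copies of $K_p(t)$ whose $i$th class lies in $W_i$ for every $i$.*

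*Proof.* Build a clique $v_1,\dots,v_p$ with $v_i\in W_i$. If $v_1,\dots,v_{i-1}\notin L$, there are at least $\varepsilon n$ candidates for $v_i$. If at least half of them lie in $L$, choose all the remaining vertices from the candidates in $L$. Otherwise choose $v_i\notin L$. This gives $\Omega(n^p)$ ordered cliques, and (E) applies. ∎

**Lemma 5.** *There is $M=M(p,t,\varepsilon)$ with the following properties.*

*(a) Among any $M$ families as in (E), some $t$ contain a common product of $t$-sets.*

*(b) If every transversal of a copy of $K_p(M)$ has at least $\varepsilon n$ common neighbours, then some $K_p(t)$ in this copy extends to a $K_{p+1}(t)$.*

*Proof.* (a) If $M\ge2t/\varepsilon$, then at least $\varepsilon n^p/2$ tuples belong to $t$ or more of the families. Hence some $t$ families share $\Omega(n^p)$ tuples. Apply (E).

(b) At least $\varepsilon n/2$ vertices are completely joined to at least $\varepsilon M^p/2$ transversals. If $M$ is large, (E) shows that each of them is completely joined to some $K_p(t)$ in the copy. There are boundedly many choices for this $K_p(t)$, so one of them serves $t$ vertices. ∎

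**Lemma 6.** *For all $p,t\ge1$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds. Let $F$ be a $K_{p+1}(t)$-free graph of large order $\nu$ with $\delta(F)\ge(1-1/p-\varepsilon)\nu$. Then all but $O(1)$ vertices can be partitioned into sets $P_1,\dots,P_p$ with $|P_i|=(1/p\pm\eta)\nu$ and $\Delta(F[P_i])\le\eta\nu$.*

*Proof.* We may take $\varepsilon\ll\xi\ll\eta\ll1/p$. By the Erdős–Simonovits stability theorem [16], or by (E) if $p=1$, the graph $F$ differs in at most $\xi\nu^2$ pairs from a balanced complete $p$-partite graph. Let its classes be $Q_1,\dots,Q_p$.

A vertex with at least $\eta\nu/2$ neighbours in every $Q_i$ is completely joined to at least $((\eta/2)^p-\xi)\nu^p$ transversal cliques. By Lemma 5(a) there are $O(1)$ such vertices. Discard them.

Put every other vertex into a set $P_i$ for which it has fewer than $\eta\nu/2$ neighbours in $Q_i$. A vertex that changes class lies in at least $\nu/(2p)$ of the differing pairs. So at most $4p\xi\nu$ vertices change class, and the conclusion follows. ∎

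## 3. Proof of Theorem 3

In this section $q=\chi^*$, $\gamma=q-r+1\in(0,1]$ and $D=n/q$, where $n=|G|$. Thus $n=(r-1+\gamma)D$.

Call a pair $(G,L)$ *$c$-good* if

- $L$ is a clique with $|L|\ge c$;
- $\bar d(v)\le D-c$ for all $v\notin L$;
- $\theta(G)\le2(D-c)$.

Deleting $j$ vertices leaves a $(c-j)$-good pair. Also $n\geq c$, so $n$ is large when $c$ is. Below, "bounded" means bounded in terms of $H$ alone, independently of $c$.

### 3.1 Connectors

A *connector* for distinct vertices $u,v$ is a set $S$, containing neither of them, such that both $G[S+u]$ and $G[S+v]$ have $H$-factors. Connectors can be concatenated. If $S$ connects $u,z$, if $S'$ connects $z,v$, and if $S$, $S'$ and $\{u,z,v\}$ are disjoint, then $S\cup S'\cup\{z\}$ connects $u,v$.

We will use two simple kinds of connector. One is a clique of order $h-1$ in $N(u)\cap N(v)$. The other is obtained from a $K_r(h)$ in $G-u-v$ with $r-1$ classes in $N(u)\cap N(v)$, by deleting one vertex of the last class.

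**Lemma 7.** *If $c$ is large enough, any two vertices of a $c$-good pair have a connector of bounded size.*

*Proof.* We begin with an observation about divisibility. For a graph $R$, let $\Lambda(R)\subseteq\mathbb Z^{V(R)}$ be the lattice generated by the vectors $(|\phi^{-1}(i)|)_i$, over all homomorphisms $\phi:H\to R$.

Suppose $e_i-e_j\in\Lambda(R)$ with $i\ne j$. Write $e_i-e_j=\mathbf x-\mathbf y$, where $\mathbf x$ and $\mathbf y$ are sums of generators. Then $\mathbf s=\mathbf x-e_i=\mathbf y-e_j$ is non-negative. Consider a blow-up of $R$ with $u$ in class $i$ and $v$ in class $j$. Any set avoiding $u,v$ that has $s_l$ vertices in class $l$, for every $l$, is a connector for $u,v$.

Interchanging two colour classes shows that ${\rm hcf}_\chi\cdot(e_1-e_2)\in\Lambda(K_r)$ whenever ${\rm hcf}_\chi$ is finite.

**Case 1: $r=2$ and ${\rm hcf}(H)=1$.** Let $R$ consist of two disjoint edges $12$ and $34$. Then $2(e_1-e_2)\in\Lambda(R)$. Some component of $H$ has odd order, and interchanging its two colours gives an odd multiple of $e_1-e_2$. Hence $e_1-e_2\in\Lambda(R)$, and likewise $e_3-e_4\in\Lambda(R)$.

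Moving a component $J$ from one edge to the other now gives $|J|(e_1-e_3)\in\Lambda(R)$. The component orders have greatest common divisor $1$, so $e_1-e_3\in\Lambda(R)$.

It therefore suffices to put $u$ and $v$ into disjoint copies of $K_2(t)$, for a suitable bounded $t$. Every vertex $x$ lies in such a copy avoiding any given bounded set of other vertices. For $x\in L$ this is clear. For $x\notin L$, apply Lemma 4 to $N(x)\subseteq V(G)-x$, with the forbidden vertices removed, and substitute $x$ into the second class.

**Case 2: $r\ge3$, ${\rm hcf}(H)=1$ and $u,v\notin L$.** Here $e_1-e_2\in\Lambda(K_r)$. Fix $t$ much larger than the size of the resulting connector. Say that $z$ is *close* to $u$ if $u$ and $z$ lie in different classes of a copy of $K_r(t)$.

Every set $Z\subseteq N(u)$ of size at least $\gamma D/3$ contains a vertex close to $u$. To see this, apply Lemma 4 with
$$W_1=Z,\qquad W_2=\dots=W_{r-1}=N(u),\qquad W_r=V(G)-u,$$
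and substitute $u$ into the last class. The same holds for $v$.

Since $|N(u)\cap N(v)|\ge n-2D\ge\gamma D$, some $z$ is close to both $u$ and $v$. By the choice of $t$, we can choose disjoint connectors for $u,z$ and for $z,v$, both avoiding $\{u,z,v\}$. Concatenate them.

**Case 3: ${\rm hcf}(H)\ne1$ and $u,v\notin L$.** Now $n=rD$, so $|N(u)\cap N(v)|\ge(r-2)D+2c$. We may assume that fewer than $h$ common neighbours lie in $L$. Then $W=(N(u)\cap N(v))\setminus L$ has at least $(r-2)D+c$ vertices.

Any $r-1$ vertices of $W$ have at least $D$ common neighbours. So for a suitable bounded $M$, if $G[W]$ contains $K_{r-1}(M)$, then Lemma 5(b), applied in $G-u-v$, gives a connector. This always happens when $r=2$.

Otherwise $r\ge3$, and Lemma 6 applies to $G[W]$ with $p=r-2$ and a small $\eta=\eta(H)$. Since $c$ is large, the largest resulting class $P$ satisfies $|P|\ge D$. Also $\Delta(G[P])\le\eta n$, and $\bar d\le D-c$ on $P$. It follows that

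- $|P|\le D+\eta n$;
- every vertex of $P$ has at most $\eta n$ non-neighbours outside $P$;
- every vertex of $P$ has at least $c$ neighbours in $P$.

Choose $z\in P$ and an $h$-set $Y\subseteq N(z)\cap P$. Let $V'$ be the set of common neighbours of $Y+z$ outside $P\cup\{u,v\}$. Then
$$|V'|\ge(r-1)D-(h+3)\eta n,\qquad |V'\cap N(u)|\ge(r-2)D-(h+3)\eta n .$$
Lemma 4 gives a $K_{r-1}(h)$ in $V'$ with $r-2$ classes in $N(u)$. Together with $Y$, this is a $K_r(h)$ with $r-1$ classes in $N(u)\cap N(z)$. It yields a connector for $u,z$. Repeat the construction for $v,z$, with a new set $Y$ and avoiding the vertices already used, and concatenate.

**Case 4: $u\in L$, and Case 1 does not apply.** If $v$ has at least $h$ neighbours in $L$, there is a connector inside $L$. Otherwise $v\notin L$, and $L'=L\setminus(N(v)+u)$ has at least $c-h$ vertices. By the bound on $\theta(G)$, every $x\in L'$ has at least $n-2D+2c-h$ neighbours in $N(v)\setminus L$.

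If $r=2$, then $n=2D$, and this number is at least $c$. Lemma 5(b) with $p=1$ gives a connector for $x,v$ avoiding $u$. Concatenate it with a connector for $u,x$ inside $L$.

If $r\ge3$, the number is at least $\gamma D$. By averaging, some $y\in N(v)\setminus L$ has at least $\gamma|L'|/q\ge h-1$ neighbours in $L'$. Any $h-1$ of them connect $u,y$. Delete this connector and $u$, connect $y,v$ by Case 2 or Case 3, and concatenate. ∎

### 3.2 A bounded absorbing set

**Proposition 8.** *There is $K$ such that, if $(G,L)$ is $K$-good and $h\mid n$, then $G$ has an $H$-factor.*

*Proof.* Choose a complete $r$-partite graph $T$ that has an $H$-factor, with $r-1$ classes of size $a$ and one class of size $b=\gamma a\ge4h$. If $q=r$, take $a=b=4h$. Otherwise take $a=4h(h-\sigma)$ and $b=4h(r-1)\sigma$. In the latter case an $H$-factor is obtained by fixing a colour class of size $\sigma$ and cyclically shifting the others.

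We have $|T|=qa$ and $\chi_{cr}(T)=q$. Let $\ell$ be given by Theorem C for $T$, and put $\varepsilon=\gamma/(6aq)$. The constant $K$ is chosen last.

**Step 1: ports.** A *port* is a copy $Q$ of $K_r(h)$ with a distinguished vertex $z_Q$. It *accepts* a vertex $u\notin Q$ if $G[Q-z_Q+u]$ has an $H$-factor. We construct boundedly many disjoint ports.

Start with $\ell$ ports inside $L$. They accept all other vertices of $L$. At any stage, let $U$ be the set of vertices outside the ports that are accepted by fewer than $\ell$ ports.

If $|U|\ge\varepsilon n$, apply Lemma 4 with $W_1=U$ and with $W_2=\dots=W_r$ the set of vertices outside the ports. We obtain at least $\xi n^{rh}$ copies of $K_r(h)$ with first class in $U$, where $\xi=\xi(H)>0$. By averaging, some copy of $K_{h-1,h,\dots,h}$ is completed to such a $K_r(h)$ by each of at least $\xi n$ vertices of $U$. Use one of these vertices as $z_Q$. The new port accepts all the others.

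A vertex of $U$ leaves $U$ once it has been accepted $\ell$ times. The process therefore stops after at most $2\ell/\xi$ steps. At that point $|U|<\varepsilon n$ and $U\cap L=\emptyset$. Let $Z$ be the set of distinguished vertices.

**Step 2: absorbers for subsets of $Z$.** For each $h$-set $S=\{z_1,\dots,z_h\}\subseteq Z$, choose new vertices $y_1,\dots,y_h\in L$ and a connector $S_i$ for each pair $z_i,y_i$. Put $A_S=\bigcup_i(S_i+y_i)$. Both $G[A_S]$ and $G[A_S\cup S]$ have $H$-factors.

Only boundedly many vertices are involved. So for large $K$, Lemma 7, applied after deleting the other vertices already used, lets us make all these choices disjoint from one another and from the ports.

**Step 3: an almost perfect tiling.** Delete the ports and the sets $A_S$. For large $K$, the remaining graph $G'$ satisfies $\theta(G')\le2|G'|/q$. By Theorem C it has a $T$-tiling whose uncovered set $Y$ has size at most $\ell$. Note that $h$ divides $|Y|$. The tiling has $D/a-O(1)$ tiles.

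**Step 4: exchanging the uncovered vertices.** Let $v\in Y\cap U$, so that $v\notin L$. Call a tile *suitable* if $v$ has at least $h$ neighbours in each of some $r-1$ of its classes.

Suppose $T_0$ is suitable and $u$ lies in its remaining class. Then $G[T_0-u+v]$ has an $H$-factor. Indeed, by permuting vertices within classes we can choose an $H$-factor of $T_0$ in which all neighbours of $u$ are neighbours of $v$.

An unsuitable tile contains at least $a+b-2h\ge a(1+\gamma/2)$ non-neighbours of $v$. Hence the number of suitable tiles is at least
$$\frac Da-\frac{D}{a(1+\gamma/2)}-O(1)\ \ge\ 2\varepsilon n-O(1).$$
As $|U|<\varepsilon n$, we can exchange each $v\in Y\cap U$ for a vertex outside $U$, using a different tile each time. We obtain an $H$-tiling of $G'$ that misses exactly $|Y|$ vertices, none of them in $U$.

**Step 5: absorption.** Assign these vertices to distinct ports that accept them. This releases $|Y|$ vertices of $Z$. Split the released vertices into $h$-sets $S$, and tile each $A_S\cup S$. The unused ports and absorbers have $H$-factors of their own. ∎

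*Proof of Theorem 3.* Take $K$ from Proposition 8 and let $C$ be much larger. Only the "if" direction needs proof. The set $L=\{v:\bar d(v)>D-C/2\}$ is a clique. If $|L|\ge K$, then $(G,L)$ is $K$-good and we are done.

Otherwise $L$ is contained in the set of $K$ vertices of smallest degree, so at most $K$ disjoint copies of $H$ cover it. Delete them. In the remaining graph, of order $n'$, every vertex has $\bar d\le n'/q-C/2+Kh$. Theorem A completes the factor. ∎

## 4. Covering one vertex

In this section $r\ge3$, $m\ge1$, $q=\chi'$ and $D=n/q$. Thus $n\ge(r-2/3)D$. If $m<\infty$, put $s=2D/(m+2)$. Then
$$s\le 2D/3,\qquad n=(r-2)D+(m+1)s .$$

**Proposition 9.** *Suppose that $k\ge0$, that $\theta(G)\le2(D-k)$, and that some vertex $w$ lies in no copy of $H$. Then $k=O(1+\max_{\mathcal F}{\rm ex}(n,\mathcal F)/n)$, where $\mathcal F$ ranges over the rooted families.*

*Proof.* We may assume $n$ is large. We show that $G$ closely resembles the template.

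Let $L$ be the clique $\{v:\bar d(v)>D-k\}$. Put $W=N(w)\setminus L$ and $U=V(G)\setminus(N(w)+w)$. Since $|N(w)\cap L|<h$, we have $|W|+|U|=n-O(1)$. The bound on $\theta(G)$ gives
$$\bar d(u)\le2(D-k)-|U|\quad\text{for all }u\in U.\tag{1}$$

Each of the following would give a copy of $H$ containing $w$, and so does not occur:

- **(F1)** a $K_r(h)$ with $r-1$ classes in $W$;
- **(F2)** when $m<\infty$, a $K_{r+m}(h)$ with $r-2$ classes in $W$.

Any $r-1$ vertices of $W$ have at least $D/3$ common neighbours. By (F1) and Lemma 5(b), $G[W]$ is $K_{r-1}(M)$-free for some constant $M$. Lemma 4 then gives $|W|\le(r-2)D+o(n)$. In particular $U\ne\emptyset$, so (1) gives
$$|U|\le2(D-k).\tag{2}$$

**Step 1: $|W|=(r-2)D+o(n)$.** If $m=\infty$, this follows from (2).

Let $m<\infty$, and suppose that $|U|\ge(m+1)s+\varepsilon n$ for a fixed $\varepsilon>0$. By (1), $\bar d\le s-\varepsilon n$ on $U$. By (2), $|W|\ge(r-3)D+D/3-O(1)$. Greedy choice therefore gives $\Omega(n^{r-2})$ ordered $(r-2)$-cliques in $W$. Each has at least $(m+1)s$ common neighbours.

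By (E), $W$ contains only $o(n^{r-1})$ cliques of order $r-1$. So at least half of our $(r-2)$-cliques have at least $(m+1)s-\varepsilon n/2$ common neighbours in $U$. Each of these extends greedily by $m+2$ vertices of $U$, with at least $\varepsilon n/2$ choices at every step. Now (E) produces (F2), a contradiction.

**Step 2: the structure of $W$.** Fix constants $\eta\ll\beta\ll1$, small in terms of $H$. By Step 1, Lemma 6 applies to $G[W]$. It gives sets $P_1,\dots,P_{r-2}$ covering all but $O(1)$ vertices of $W$, with $|P_i|\ge D-2\eta n$ and $\Delta(G[P_i])\le\eta n$. Since $\bar d\le D$ on $W$,
$$\text{every vertex of $P_i$ has at most $3\eta n$ non-neighbours outside $P_i$.}\tag{3}$$
Put $d_i=\delta(G[P_i])$. A vertex of degree $d_i$ in $P_i$ shows that
$$|P_i|\le D-k+d_i.\tag{4}$$

**Step 3: the case $m=\infty$.** Here $|U|=2D-o(n)$, so $\bar d=o(n)$ on $U$ by (1).

Suppose some $P_i$ contains a member of $\mathcal A$. Let $P_i$ play the role of $A_1$, let the other $P_j$ play the roles of the other $A$-classes, and let $U$ play the role of $B$. By (3) and the bound on $U$, we can greedily complete a copy of $H$ containing $w$.

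Hence each $G[P_i]$ is $\mathcal A$-free, and $d_i=O({\rm ex}(n,\mathcal A)/n)$. Adding (2) and the inequalities (4), and using $n=rD$, we obtain
$$rk\le d_1+\dots+d_{r-2}+O(1).\tag{5}$$
This proves the proposition for $m=\infty$.

**Step 4: the case $m<\infty$.** Now $|U|=(m+1)s+o(n)$, and $\bar d\le s+o(n)$ on $U$. Let $U_0$ be the set of vertices of $U$ with at least $\beta n$ non-neighbours in $W$.

For $u\in U_0$, build a clique in $N(u)$ as follows. First choose one vertex from each $P_i$. By (3) and $s\le2D/3$, there are at least $D/4$ choices each time. Then choose $m+1$ vertices of $U$. The number of choices for each is at least
$$(m+1)s-(s-\beta n)-ms-3r\eta n-o(n)\ge\beta n/2 .$$
So $N(u)$ contains $\Omega(n^{r+m-1})$ ordered $(r+m-1)$-cliques whose first $r-2$ vertices lie in $W$. By Lemma 5(a) and (F2), $|U_0|=O(1)$.

A $K_{m+2}(h)$ in $U\setminus U_0$ would extend greedily to (F2), using $h$ vertices from each $P_i$. Thus Lemma 6 applies to $G[U\setminus U_0]$ with $p=m+1$. It gives sets $Q_1,\dots,Q_{m+1}$ covering all but $O(1)$ vertices of $U$, with $|Q_j|\ge s-2\eta n$ and $\Delta(G[Q_j])\le\eta n$. Every vertex of $Q_j$ therefore has at most $4\eta n$ non-neighbours outside $Q_j$.

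Let the $Q_j$ play the roles of the $B$-classes. Greedy completion, as in Step 3, shows that each $G[P_i]$ is $\mathcal A$-free and each $G[Q_j]$ is $\mathcal B$-free. With $d_j'=\delta(G[Q_j])$, we get
$$d_i=O({\rm ex}(n,\mathcal A)/n),\qquad d'_j=O({\rm ex}(n,\mathcal B)/n).$$
By (1), $|Q_j|\le2(D-k)-|U|+d'_j$. Summing over $j$ gives
$$|U|\le\frac{2(m+1)}{m+2}(D-k)+\frac1{m+2}\sum_jd'_j+O(1).$$
Add the inequalities (4). Since $r-2+\frac{2(m+1)}{m+2}=q$ and $n=qD$, we obtain
$$qk\le\sum_id_i+\frac1{m+2}\sum_jd'_j+O(1).\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

We use three standard facts about a rooted family $\mathcal F$; see [4].

- If $\mathcal F$ contains a forest, then ${\rm ex}(n,\mathcal F)=O(n)$.
- If it does not, then Erdős' graphs of girth greater than $h$ give ${\rm ex}(n,\mathcal F)=\Omega(n^{1+1/h})$.
- In either case ${\rm ex}(n,\mathcal F)=O(n^{2-1/h})$, by the Kővári–Sós–Turán theorem.

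### 5.1 The upper bound

Suppose $\sigma_2(G)\ge2(1-1/\chi_{\rm Ore})n+C(\rho_H(n)+1)$, with $C$ large. Let $K$ be as in Theorem 3. It suffices to show that, after deleting any set of at most $Kh$ vertices, every vertex $w$ of the remaining graph $G'$ lies in a copy of $H$. We can then cover the $K$ vertices of smallest degree one at a time. Put $n'=|G'|$.

If $\chi'<\chi^*$, apply Theorem B(2).

If $\chi'\ge\chi^*$ and $r\ge3$, apply Proposition 9, noting that $\rho_H(n')\le2\rho_H(n)$.

In the remaining case $r=\chi_{\rm Ore}=2$. Then $\sigma_2(G')\ge n'+C/2$, so $w$ has at least $C/2$ neighbours. The vertices of degree less than $n'/2$ form a clique. If $w$ has $h$ neighbours in this clique, we are done. Otherwise Lemma 5(b) with $p=1$ gives a $K_2(h)$ with one class in $N(w)$, and again $w$ lies in a copy of $H$. ∎

### 5.2 The lower bound

If $\rho_H$ is bounded, the lower bound is Theorem B(1). Otherwise $r\ge3$ and $\chi_{\rm Ore}=\chi'$. For large $n$, a rooted family $\mathcal F$ attaining $\rho=\rho_H(n)$ contains no forest. Moreover $\Omega(n^{1/h})\le\rho=o(n)$.

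**Claim.** *For fixed $\alpha>0$ and every integer $\nu\in[\alpha n,n]$, there is an $\mathcal F$-free graph of order $\nu$ with minimum degree at least $\alpha\rho/8$.*

*Proof.* Let $J$ be an $\mathcal F$-free graph with $n$ vertices and $\rho n$ edges. Every $F\in\mathcal F$ has a component $F'$ such that $J$ does not contain $h$ disjoint copies of $F'$. Otherwise we could embed $F$ one component at a time.

By deleting $O(1)$ vertices we destroy all copies of all these components $F'$. At least $\rho n/2$ edges remain, so some subgraph $J'$ of what is left has minimum degree at least $\rho/2$.

Take a disjoint union of copies of $J'$ with between $n$ and $2n$ vertices. It contains none of the connected graphs $F'$, so it is $\mathcal F$-free. Choose a uniformly random $\nu$-subset. Each vertex has at least $\alpha\rho/4$ neighbours in this subset in expectation. Since $\rho\gg\log n$, the hypergeometric Chernoff bound and a union bound prove the claim. ∎

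Use $D$ and $s$ from Section 4, and put $k=\lfloor c\rho\rfloor$ for a small constant $c>0$. Take a finite version of the template, with nominal class sizes
$$|A_i|=\lfloor D-k\rfloor,\qquad |B_j|=\lfloor s-rk\rfloor\ \ (m<\infty),\qquad |B|=\lfloor2D-2k\rfloor\ \ (m=\infty).$$
This falls short of $n$ vertices by $O(k)$. Add the missing vertices to $A_1$ if $\mathcal F=\mathcal A$, and to $B_1$ otherwise. On the enlarged class, insert a graph given by the claim. If $c$ is small, its minimum degree is at least the number of added vertices. Call the resulting graph $G$.

No copy of $H$ contains $w$. Indeed, the inserted edges used by such a copy would form a member of $\mathcal F$. So $G$ has no $H$-factor.

It remains to bound $\theta(G)$. Every vertex in an $A$-class has $\bar d\le D-k$.

If $m=\infty$, the only non-adjacent pairs not inside an $A$-class are $w,u$ with $u\in B$. They satisfy $\bar d(w)+\bar d(u)\le2(D-k)+O(1)$.

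If $m<\infty$, every vertex $u$ in a $B$-class has $\bar d(u)\le s-rk+1\le D-k$. Also $\bar d(w)\le(m+1)s+(r-2)k+O(1)$. Again $\bar d(w)+\bar d(u)\le2(D-k)+O(1)$.

Thus $\sigma_2(G)\ge2(1-1/\chi')n+2k-O(1)$. This completes the proof of Theorem 1. ∎

### 5.3 Proof of Corollary 2

Part 1 follows from Theorem 1 and the three facts above.

For part 2, we have $m=\infty$ and $K_{t_1,t_2}\in\mathcal A$. Conversely, consider a copy of $H$ through $w$ in the template with edges inserted into $A_1$. Then $r-1$ classes of $H$ lie in $A_1\cup\dots\cup A_{r-2}$. Each of the independent sets $A_2,\dots,A_{r-2}$ meets at most one of these classes. So two whole classes lie in $A_1$, and every member of $\mathcal A$ contains $K_{t_1,t_2}$. Hence ${\rm ex}(n,\mathcal A)={\rm ex}(n,K_{t_1,t_2})$.

For part 3, the set $P_1$ in Proposition 9 is $C_4$-free and has $n/3+o(n)$ vertices. Counting paths of length two gives $d_1\le(1+o(1))\sqrt{n/3}$. By (5),
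$$2k\le\big(\tfrac23+o(1)\big)\sqrt{n/3}.$$
The argument of Section 5.1 now gives the upper bound.

For the lower bound, note that for every large $\nu$ there is a $C_4$-free graph of order $\nu$ with minimum degree $(1-o(1))\sqrt\nu$. Indeed, let $p$ be the least prime with $p\ge\sqrt\nu$. Take a random $\nu$-subset of the polarity graph, which is $C_4$-free and has order $p^2+p+1$ and minimum degree $p$.

We can therefore choose an integer $k=(\frac13-o(1))\sqrt{n/3}$ and a $C_4$-free graph of order $n/3+2k$ with minimum degree at least $3k$. Place it on $A_1$, and take $|B|=2n/3-2k-1$. Then $w$ lies in no octahedron, while $\sigma_2\ge4n/3+2k-2$. ∎

## Appendix. A short proof of the case of Theorem C used above

Let $T=T_r$ be complete $r$-partite, with $r-1$ classes of size $a$ and one of size $b=\gamma a$, where $0<\gamma\le1$ and $r\geq 2$. Put $q=r-1+\gamma$ and $D=n/q$. We show that $\theta(G)\le2D$ forces a $T$-tiling missing $O(1)$ vertices.

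The statement is due to [5]. Our use of fractional tilings is in the spirit of [13], and the balancing by stars follows [9, 15]. We use the degree form of the regularity lemma, the embedding lemma and the blow-up lemma [8], as stated in [11, Section 4]. As usual, the regular partition may be required to refine a given bipartition.

**Lemma 10.** *Let $0<\delta\ll\alpha,\gamma,1/r$, with $\alpha<1$. Let $R$ be a graph, with loops allowed, and let $\mu$ be a positive vertex weighting of total weight $q$. Suppose that*

- *the non-neighbourhood of each loopless vertex has weight at most $1+\delta$;*
- *each set of weight at least $1-\alpha$ spans an edge or a loop.*

*Then $\mu$ is a convex combination of vectors $e_{v_1}+\dots+e_{v_{r-1}}+\gamma e_{v_r}$ with $v_iv_j\in E(R)$ for all $i<j$.*

*Proof.* By separation, it suffices to find, for each $y\in\mathbb R^{V(R)}$, such a convex combination $\nu$ with $y\cdot\nu\ge y\cdot\mu$. Order the vertices by decreasing $y$. By partial summation, it suffices that $\nu(P)\ge\mu(P)$ for every non-empty initial segment $P$.

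Extend a pairwise adjacent sequence $v_1,\dots,v_i$ *greedily* as follows. If some term has a loop, repeat that term. Otherwise take the first common neighbour. This is possible for $i\le r-1$. If $v_1,\dots,v_i\in P$ and $\mu(P)>i(1+\delta)$, then $v_{i+1}\in P$.

Let $\nu_0$ be the vector of the entirely greedy sequence. For $1\le j\le r-1$, let $\nu_j$ be the vector of the following sequence. Choose $v_1,\dots,v_{j-1}$ greedily. Then choose both $v_j$ and $v_{j+1}$ in the shortest initial segment of weight at least $j-\alpha/2$. This is possible because either a looped term can be repeated, or the common neighbours in this segment have weight at least $1-\alpha$. Finish greedily.

Put $\lambda=\alpha/(2r^2)$ and $\nu=(1-(r-1)\lambda)\nu_0+\lambda\sum_{j\ge1}\nu_j$. Write $t=\mu(P)$. One of the following cases holds, where $1\le i\le r-1$.

- If $(i-1)(1+\delta)<t<i-\alpha/2$, then $\nu_0(P)\ge i$. So $\nu(P)\ge(1-r\lambda)i\ge t$.
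- If $i-\alpha/2\le t\le i(1+\delta)$, then $\nu_j(P)\ge i$ for all $j$, and $\nu_i(P)\ge i+\gamma$. So $\nu(P)\ge i+\lambda\gamma\ge t$.
- If $t>(r-1)(1+\delta)$, then $\nu(P)=q\geq t$. ∎

**Lemma 11.** *For every $\alpha>0$ there is $\delta>0$ such that the following holds. Suppose that $\bar d\le(1+\delta)D$ outside a clique $L$, and that every set of at least $(1-\alpha)D$ vertices spans at least $\alpha n^2$ edges. Then $G$ has a $T$-tiling missing $O(1)$ vertices.*

*Proof.* Take $1/n\ll\varepsilon\ll\zeta\ll\xi\ll d\ll\delta\ll\alpha,1/|T|$, with $1/\xi$ an integer. If $|L|<\delta n$, tile all but $O(1)$ vertices of $L$ and delete $L$. This changes the parameters by $O(\delta)$. Now every vertex lies in a copy of $T$ avoiding any given set of at most $\delta n/2$ other vertices. For vertices of $L$ this is clear, and for the others it follows from Lemma 4.

Apply the regularity lemma with parameters $\varepsilon,d$, so that each cluster is contained in $L$ or disjoint from it. In the reduced graph $R$, put a loop at every cluster contained in $L$. With equal weights, $R$ satisfies the hypotheses of Lemma 10 with parameters $O(\delta)$ and $\alpha/2$. By Carathéodory's theorem, at most $|R|$ vectors are needed in the convex combination.

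Split the clusters accordingly into *cells*, grouped into at most $|R|$ disjoint $r$-tuples with proportions $a:\dots:a:b$. Discard tuples with fewer than $\sqrt\varepsilon n/|R|$ vertices. Trim the others so that the pairs in each tuple are $(O(\sqrt\varepsilon),d/2)$-super-regular, and so that each tuple has sizes $at,\dots,at,bt$ for some $t$ with $\xi t$ an integer.

Only $O(\sqrt\varepsilon n)$ vertices lie outside the cells. Cover them greedily by disjoint copies of $T$, avoiding any cell that has already lost a $\zeta$-fraction of its vertices. Such cells contain $O(\sqrt\varepsilon n/\zeta)$ vertices in total, so this is possible. Each cell $W$ loses $x_W\le2\zeta|W|$ vertices, where $|W|$ denotes its size before this step.

Give $W$ the weight $\xi|W|-x_W$. Join two cells, possibly equal, if their clusters are adjacent in $R$. After normalisation, this weighted graph satisfies the hypotheses of Lemma 10 with parameters $O(\delta)$ and $\alpha/3$. So the weight vector is a non-negative combination of vectors $a(e_{W_1}+\dots+e_{W_{r-1}})+be_{W_r}$ with $W_1,\dots,W_r$ pairwise adjacent.

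Round the coefficients down, and remove the corresponding disjoint copies of $T$ using the embedding lemma. After discarding $O(1)$ further vertices, each cell has lost exactly $\xi|W|$ vertices. The tuples again have the right proportions. They remain super-regular, with density parameter $d/4$, because $\xi\ll d$. The blow-up lemma tiles them perfectly. ∎

*Proof of Theorem C for $T$.* Suppose there is a sequence of graphs with $\theta\le2D$ in which the minimum number of uncovered vertices tends to infinity. Let $L$ be the clique $\{v:\bar d(v)>D\}$.

**The partition.** Choose $p\geq 0$ maximal such that, along a subsequence, there are disjoint sets $A_1,\dots,A_p$, each of size $D+o(n)$ and spanning $o(n^2)$ edges. Pass to that subsequence. Note that $p\le q\le r$.

After removing $o(n)$ vertices from each $A_i$, we may assume that $A_i\cap L=\emptyset$ and $\Delta(G[A_i])=o(n)$. Every vertex of $A_i$ then has $\bar d=D-o(n)$, and has $o(n)$ non-neighbours outside $A_i$. Put $A=\bigcup A_i$. By the maximality of $p$ and a diagonal argument, there is $\alpha>0$ such that, for large $n$,
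$$\text{every set of at least $(1-\alpha)D$ vertices outside $A$ spans at least $\alpha n^2$ edges.}\tag{6}$$

If $p=r$, put $X=V(G)\setminus A$ and $B=\emptyset$. Otherwise let $X$ consist of the vertices outside $A$ with more than $\tau n$ non-neighbours in $A$, where $\tau\to0$ sufficiently slowly, and put $B=V(G)\setminus(A\cup X)$. In both cases $|X|=o(n)$ and $|B|=(q-p)D+o(n)$.

Every $x\in X$ has $\bar d(x)\le D+o(n)$. This follows from $\theta\le2D$ if $x$ has a non-neighbour in $A$. If it has none, then $p=r$ and the bound is trivial.

Put $\beta=\gamma/(3a+3)$. Let $X_i$ be the set of vertices of $X$ with fewer than $\beta D$ neighbours in $A_i$. These sets are disjoint. Put $C_i=A_i\cup X_i$.

**Shrinking the large classes.** Suppose $k=|C_i|-D>2a$. We claim that there are $\lceil k\rceil$ disjoint stars, each with its centre in $C_i$ and $a$ leaves in $A_i$.

If not, a maximal family of such stars covers a set $S$ with $|S|<(a+1)k=o(n)$. Each vertex of $A_i$ has at least $k$ neighbours in $C_i$. Counting adjacent pairs in $(A_i\setminus S)\times C_i$ gives
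$$k(D-o(n))\le|S|\beta D+(a-1)|C_i|\le kD/3+aD,$$
a contradiction.

Remove the centres of these stars from $C_i$, and reserve their leaves. Now $|C_i|\le D+2a$ for all $i$. Call the centres and the vertices of $X\setminus\bigcup X_i$ *free*. If $p=r$, distribute the free vertices among the $C_i$, keeping $|C_i|\le D+2a$. If $p<r$, leave them outside all the $C_i$.

**Covering the exceptional vertices.** Let $x$ be a centre or a vertex of $X$. We cover $x$ by a copy of $T$ that has one class of size $a$ in each $C_i$ and its remaining classes outside $\bigcup C_i$. Its other vertices will be non-centres in $A\cup B$. Only $o(n)$ vertices are used or reserved in total, so the copies can be chosen disjoint.

If $x$ is a centre that has left $C_i$, use its leaves as the class in $C_i$. This excludes only $o(n)$ choices for the other vertices. For every other $j$ with $x\notin C_j$, the vertex $x$ has at least $\beta D$ neighbours in $A_j$.

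If $p<r$, first find the part $T_{r-p}$ of the copy that lies outside $\bigcup C_i$.

- If $x\in C_i$ for some $i$, then $x$ has at most $\beta D+o(n)$ non-neighbours in $B$. Lemma 4 gives a $T_{r-p}$ in $B\cap N(x)$.
- If $x$ is free, Lemma 4 gives a $K_{r-p}(a)$ in $B$ with all classes but the last in $N(x)$. Substituting $x$ gives a $T_{r-p}$ containing $x$.

In all cases the remaining vertices can now be chosen greedily in the sets $A_j$.

**Balancing.** From now on $A_i$ and $B$ denote the unused parts of these sets, and $D'$ is the number of unused vertices divided by $q$. We have $|A_i|\le D'+2a$ and $|A_i|=D'+o(n)$. If $p=r$, it follows that $|A_i|=D'+O(1)$ for all $i$.

Suppose $p<r$ and $|A_i|<D'$. Remove a copy of $T$ with fewer than $a$ vertices in $A_i$ and exactly $a$ in every other $A_j$. Such a copy exists for the following reasons.

- If $\gamma<1$, take a $K_{r-p}(a)$ in $B$ by Lemma 4. Extend it greedily, placing the small class in $A_i$.
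- If $\gamma=1$, take a $K_{r-p+1}(a)$ in $B$ and extend it without using $A_i$. This graph clearly exists if $|B\cap L|\ge(r+1)a$. Otherwise $B\setminus L$ has $\Omega(n^{r-p-1})$ cliques of order $r-p-1$, each with at least $D-o(n)$ common neighbours in $B$. Then (6) and (E) provide it.

Each such removal increases $|A_i|-D'$ by between $1$ and $a$, and leaves the other differences unchanged. After $o(n)$ removals, $|A_i|=D'+O(1)$ for all $i$.

**Completing the tiling.** If $p<r$, tile all but $O(1)$ vertices of $B$ by copies of $T_{r-p}$. This is trivial when $r-p=1$. Otherwise it follows from (6) and Lemma 11.

Split each $A_i$ into $a$-sets. After discarding $O(1)$ vertices, we have equally many blocks of each kind. Each block is completely joined to all but $o(n)$ blocks of every other kind. Successive applications of Hall's theorem combine all the blocks into copies of $T$. Only $O(1)$ vertices are uncovered, a contradiction. ∎

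## References

[1] Cheng, Li, Sun and Wang, arXiv:2511.03957 (2025).

[2] P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.

[3] P. Erdős and M. Simonovits, Supersaturated graphs and hypergraphs, *Combinatorica* 3 (1983), 181–192.

[4] Z. Füredi and M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in *Erdős Centennial*, Springer, 2013, 169–264.

[5] Y. Gao, Y. Guo, G. Wang and L.-P. Zhang, An Ore-type condition for $H$-tilings in graphs, arXiv:2605.22553 (2026).

[6] P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015).

[7] H. A. Kierstead and A. V. Kostochka, An Ore-type theorem on equitable coloring, *J. Combin. Theory Ser. B* 98 (2008), 226–234.

[8] J. Komlós, G. N. Sárközy and E. Szemerédi, Blow-up lemma, *Combinatorica* 17 (1997), 109–123.

[9] J. Komlós, G. N. Sárközy and E. Szemerédi, Proof of the Alon–Yuster conjecture, *Discrete Math.* 235 (2001), 255–269.

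[10] D. Kühn and D. Osthus, The minimum degree threshold for perfect graph packings, *Combinatorica* 29 (2009), 65–107.

[11] D. Kühn, D. Osthus and A. Treglown, An Ore-type theorem for perfect packings in graphs, *SIAM J. Discrete Math.* 23 (2009), 1335–1355.

[12] A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015), 679–712.

[13] R. Martin and J. Skokan, Asymptotic multipartite version of the Alon–Yuster theorem, arXiv:1307.5897.

[14] V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.

[15] A. Shokoufandeh and Y. Zhao, Proof of a tiling conjecture of Komlós, *Random Structures Algorithms* 23 (2003), 180–205.

[16] M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 279–319.
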